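# Physical Probability from Locality without State Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derivations of the Born rule from locality in no-collapse quantum theory assume that probabilities are fixed by the instantaneous quantum state. I show that this assumption can be dropped. Let probabilities depend in any way on how the state was produced, and on hidden variables. Suppose only that events of zero amplitude have zero probability, and that probabilities in an isolated region do not depend on what is done outside it. Then every recorded event, and so every measurement outcome, has its Born probability. Neither continuity nor noncontextuality is assumed. The result is stable: if the two conditions hold to within $\eta$ and $\varepsilon$, the Born rule holds to within $10\sqrt{\varepsilon+\eta}$, whatever the state and the dimension. The square root is optimal. For a single system that is imperfectly recorded, I determine exactly which distributions are allowed.

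## 1. Introduction

By a rule for physical probability I mean one that says what the chances of events are, regardless of what anyone believes. In no-collapse quantum theory the candidate is the Born rule, and the question is how little must be assumed to single it out.

Saunders (2025) offers four postulates. Events form a Boolean space (P1); their probabilities depend only on that space and the instantaneous state (P2); probabilities are normalised and additive (P3); and changing the probability of something requires a physical change in it (P4). He takes the state to be the quantum state, without hidden variables, and proves that orthogonal components of equal amplitude are equiprobable. Counting such components, or microstates, gives the Born rule in the limit. The account is developed further in Saunders (2026).

His proof exchanges two components, observes that the state is as it was, and concludes from P2 that the probabilities are as they were. The same step is taken by Short (2023), and in the arguments from envariance and no-signalling of Barnum (2003), Zurek (2005), and McQueen and Vaidman (2019). State dependence is also a premise in Nenashev (2013) and Lela (2026). But P2 is a strong assumption. It says that the quantum state is complete as regards chance, and a sceptic about the Born rule is unlikely to grant that.

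There is an argument in the other direction. Colbeck and Renner (2011), building on Barrett et al (2006), derive completeness from locality, in the sense of parameter independence (see Leegwater (2016), and Hermens (2020) for a rigorous version for perfectly correlated measurements). They assume the Born rule for the averaged statistics. So, given locality, state dependence yields the Born rule, and the Born rule yields state dependence.

My main result is that neither need be assumed. *If probabilities are local, and vanish for events of zero amplitude, then every recorded event has its Born probability.* To my knowledge this is new. The hypotheses distinguish only between zero and non-zero amplitudes, and never say that two preparations of the same state have the same probabilities. For recent derivations from other premises, see Fraser (2026), who uses the eigenstate-eigenvalue link with conditions on the structure of quantities, and Cavendish (2026), who uses no-signalling with textbook assumptions about marginals.

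The proof also gives an inequality. A departure from the Born rule of size $\delta$, for any recorded event, requires the two hypotheses to fail by a combined amount of at least $\delta^2/100$. Bao et al (2016) relate signalling to particular modifications of the Born rule. The present bound holds for arbitrary modifications, and its exponent is best possible.

## 2. Postulates for physical probability

Let the world consist of countably many *registers*. Each has a finite-dimensional Hilbert space and a fixed orthonormal basis of *configurations*. Infinitely many are qubits. The initial state $\psi_0$ is any unit vector in which all but finitely many registers are *blank*, in the state $|0\rangle$.

A *region* is a finite set of registers, and a *gate* is any unitary acting on a specified region. A *history* $h$ is a finite sequence of gates, written in temporal order, and $\psi_h$ is the state it produces from $\psi_0$. An *event* in a region is a set of its configurations, identified with the corresponding projector. All events commute, and form one Boolean algebra $\Sigma$.

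Say that a sequence of gates *isolates* a region $R$ if each gate acts wholly inside or wholly outside $R$. Write $\mu^R$ for the marginal of $\mu$ on $R$, and $D(p,q)=\max_E|p[E]-q[E]|$ for the total variation distance. The postulates are stated with tolerances $\varepsilon,\eta\in[0,1]$.

**H1** Formal: to each history $h$ is assigned a non-negative, normalised, finitely additive measure $\mu_h$ on $\Sigma$.

**H2** Null events:
$$E\psi_h=0\ \Rightarrow\ \mu_h[E]\le\eta. \tag{1}$$

**H3** Locality: if $g$ and $g'$ both isolate $R$, and contain the same sequence of gates inside $R$, then for every $h$
$$D(\mu^R_{hg},\mu^R_{hg'})\le\varepsilon. \tag{2}$$

Put $\kappa=\varepsilon+\eta$. The *exact* postulates are the case $\kappa=0$. The Born rule, $\mu_h[E]=\|E\psi_h\|^2$, satisfies them.

H1 combines P1 and P3. Additivity is required only within $\Sigma$, and for one history at a time (on the need for some such assumption, see Zhang (2026)). Two circuits that implement the same unitary, or measure the same observable, may be given different probabilities.

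H2, in its exact form, is Short's second axiom. It is also built into Saunders' framework, where the zero vector is the empty event.

H3 is parameter independence, which is how Saunders reads P4 for spatially separated systems. It forbids both immediate and delayed effects of outside operations on a region that stays isolated. Given P2, exact H3 follows from the bare statement that a gate outside $R$ leaves $\mu^R$ unchanged, since outside gates can be postponed without altering the final state.

H3 should be distinguished from Saunders' other reading of P4, his Eq.(3), which concerns the components $\varphi_j$ of a superposition. I do not use that reading. It is satisfied by the rule $\|\varphi_j\|^q/\sum_i\|\varphi_i\|^q$ for every $q>0$, which is why it has to be supplemented by microstate-counting. Here counting will be a consequence of the postulates.

Nothing replaces P2. If there are hidden variables, $\mu$ may be read as conditional on their initial values. I return to this in Section 7.

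## 3. Equiamplitude expansions and equiprobability

Let $k=2^n$, with $n\ge1$, and let $N=k^2$. Label the configurations of $2n$ qubits by $j=1,\ldots,N$, and let $u$ be the uniform distribution on them.

*Suppose $B$ is a region of $2n$ qubits, and*
$$\psi_h=\sum_{j=1}^N\zeta_j\otimes|j\rangle_B, \tag{3}$$
*where the $\zeta_j$ are orthogonal and of equal norm. Then*
$$D(\mu_h^B,u)\le\Delta_k:=\frac{1+2k(4k+1)\kappa}{k-1}. \tag{4}$$

The plan is to show that a set containing slightly fewer than half the microstates cannot have probability much above one half. If it did, a certain event in another history would have negative probability.

We need some standard algebra. Let $W$ and $M$ range over the $k^2$ tensor products of $n$ matrices from $\{I,\sigma_x,\sigma_y,\sigma_z\}$. Define $t(W)=\pm1$ by $W^T=t(W)W$. Then $\sum_Wt(W)=(3-1)^n=k$, so the number of $W$ with $t(W)=-1$ is
$$r=k(k-1)/2.$$

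On two groups of $n$ qubits, let $\Phi=k^{-1/2}\sum_a|a\rangle|a\rangle$. The vectors $\beta_M=(M\otimes I)\Phi$ form the orthonormal Bell basis. We have $(W\otimes W)\Phi=t(W)\Phi$, and $W$ commutes or anticommutes with $M$. Hence
$$(W\otimes W)\beta_M=c(W,M)\beta_M,\qquad c(W,M)=\pm1.$$

The operator $k^{-1}\sum_WW\otimes W$ is the swap of the two groups, and $k^{-2}\sum_Wt(W)W\otimes W$ is the projector onto $\Phi$. (Both identities are immediate for $n=1$, and the general case is a tensor power.) The swap takes $\beta_M$ to $(M^T\otimes I)\Phi=t(M)\beta_M$. Applying the two operators to $\beta_M$ therefore gives
$$\sum_Wc(W,M)=k\,t(M),\qquad \sum_Wt(W)c(W,M)=k^2\delta_{M,I}\ge0. \tag{5}$$

Now fix any set $S$ of $r$ labels. Enumerate the matrices as $M_1,\ldots,M_N$ so that $t(M_j)=-1$ exactly when $j\in S$. Define a unitary $V$ by $V|j\rangle=\beta_{M_j}$, and let $\bar V$ be its complex conjugate.

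Take a region $A$ of $2n$ further blank qubits. The $\zeta_j$ are orthogonal with norm $1/k$, so there is a gate $G$, acting outside $B$, that takes each $\zeta_j\otimes|\text{blank}\rangle_A$ to $k^{-1}\Omega\otimes|j\rangle_A$, for a fixed unit vector $\Omega$. Omitting $\Omega$, the state after the history $f=hG$ is
$$\Psi=\frac1k\sum_j|j\rangle_A|j\rangle_B=\Phi_{13}\otimes\Phi_{24}. \tag{6}$$

Here $A$ has been divided into groups 1 and 2, and $B$ into groups 3 and 4, each of $n$ qubits. For every $W$,
$$W_1W_2W_3W_4\Psi=\Psi,\qquad W_2W_4\Psi=t(W)\Psi. \tag{7}$$

Let $g$ be the pair of gates $V_{12},\bar V_{34}$. It leaves $\Psi$ unchanged, although we may not assume that it leaves the probabilities unchanged. For a given $W$, choose a unitary $U$ with $UWU^\dagger$ diagonal, and consider five histories:
$$\begin{aligned}
h_1&=f\;V_{12}\,V_{12}^\dagger,\\
h_2&=f\,g\;V_{12}^\dagger\,U_3\,U_4,\\
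h_3&=f\,g\;U_2\,U_3\,U_4,\\
h_4&=f\,g\;U_2\,U_3\,V_{14}^\dagger,\\
h_5&=f\,g\;V_{14}^\dagger.
\end{aligned}$$

Note that $h_1$ and $h_5$ do not depend on $W$.

Let $s_i=\pm1$ be the diagonal entry of $UWU^\dagger$ at the configuration of group $i$. Let $C_{12}=c(W,M_j)$, where $j$ is the configuration of groups 1 and 2, and define $C_{14}$ likewise. Under the gates just listed, the relations (7) become diagonal. So every configuration of non-zero amplitude satisfies
$$C_{12}=s_3s_4\ \text{ after }h_2,\qquad s_4=t(W)s_2\ \text{ after }h_3,\qquad s_2s_3=C_{14}\ \text{ after }h_4. \tag{8}$$

Write $\langle\cdot\rangle_i$ for expectation with respect to $\mu_{h_i}$. All the variables take values $\pm1$. Each row of the following table therefore compares two numbers that differ by at most the amount shown.

| First | Second | Bound | Reason |
|---|---|---|---|
| $\langle C_{12}\rangle_1$ | $\langle C_{12}\rangle_2$ | $2\varepsilon$ | H3 for groups 1, 2, starting from $f$ |
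| $\langle C_{12}\rangle_2$ | $\langle s_3s_4\rangle_2$ | $2\eta$ | H2 and (8) |
| $\langle s_3s_4\rangle_2$ | $\langle s_3s_4\rangle_3$ | $2\varepsilon$ | H3 for groups 3, 4, starting from $fg$ |
| $\langle s_3s_4\rangle_3$ | $t(W)\langle s_2s_3\rangle_3$ | $2\eta$ | H2 and (8) |
| $t(W)\langle s_2s_3\rangle_3$ | $t(W)\langle s_2s_3\rangle_4$ | $2\varepsilon$ | H3 for groups 2, 3, starting from $fg$ |
| $t(W)\langle s_2s_3\rangle_4$ | $t(W)\langle C_{14}\rangle_4$ | $2\eta$ | H2 and (8) |
| $t(W)\langle C_{14}\rangle_4$ | $t(W)\langle C_{14}\rangle_5$ | $2\varepsilon$ | H3 for groups 1, 4, starting from $fg$ |

If the groups are placed in order at the corners of a large square, each use of H3 in the table is ordinary parameter independence between opposite sides. Adding the rows,
$$\langle C_{12}\rangle_1\ge t(W)\langle C_{14}\rangle_5-8\kappa.$$

Sum over the $k^2$ values of $W$. By (5), and because $\mu_{h_5}$ is non-negative,
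$$k\left(1-2\mu^A_{h_1}[S]\right)\ge-8k^2\kappa.$$
Thus $\mu^A_{h_1}[S]\le\frac12+4k\kappa$.

The state after $h_1$ is $\Psi$, in which the labels of $A$ and $B$ agree, so H2 gives $D(\mu^A_{h_1},\mu^B_{h_1})\le\eta$. No gate between $h$ and $h_1$ touches $B$, so H3 gives $D(\mu^B_{h_1},\mu^B_h)\le\varepsilon$. Therefore
$$\mu_h^B[S]\le\tfrac12+(4k+1)\kappa. \tag{9}$$

The history $h$ does not depend on $S$, so (9) holds for every set of $r$ labels.

It remains to average. For any set $T$ of $m$ labels let $e(T)=\mu_h^B[T]-m/N$. This function is additive and vanishes on the full set. By (9), every $S$ of size $r$ has
$$e(S)\le\gamma:=\frac1{2k}+(4k+1)\kappa.$$

If $m\ge r$, the mean of $e(S)$ over the sets $S\subseteq T$ is $e(T)\,r/m$. If $m<r$, its mean over the sets $S\supseteq T$ is $e(T)(N-r)/(N-m)$. Both factors are at least $r/N$. Hence $e(T)\le\gamma N/r=\Delta_k$ for every $T$, which proves (4).

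The ingredients of this argument have their own histories. The use of perfect correlations and locality to carry a quantity from one measurement context to another goes back to Heywood and Redhead (1983) and Stairs (1983), and is noted by Barnum (2003). The product relations are of the kind used by Mermin (1990). The two operators behind (5) are, up to scale, partial transposes of one another, a fact familiar from entanglement theory (Werner 1989, Peres 1996). The new step is to pair the four groups in two different ways, so that the postulates themselves enforce positivity under partial transposition.

## 4. Probabilities as limits of fractions

Call an event $E$ in a region $X$ *recorded* after $h$ if there is a projector $Q$, on a region $Y$ disjoint from $X$, with $Q\psi_h=E\psi_h$. The projector $Q$ need not belong to $\Sigma$.

Measurement outcomes are recorded. A measurement of an arbitrary projector $P$ is a gate with the action
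$$\psi\otimes|0\rangle\ \mapsto\ P\psi\otimes|1\rangle+(I-P)\psi\otimes|0\rangle, \tag{10}$$
and the event that the pointer reads 1 is then recorded by $Q=P$. The same holds for the joint outcomes of Alice's and Bob's measurements, with $X$ consisting of both pointers.

*Under H1–H3, every event $E$ that is recorded after a history $h$ satisfies*
$$\left|\,\mu_h[E]-\|E\psi_h\|^2\,\right|\le10\sqrt{\varepsilon+\eta}. \tag{11}$$

The proof uses ancillas to subdivide branches, as in Deutsch (1999) and Zurek (2005). As in Saunders' construction, one microstate may straddle $E$ and its complement.

Let $w=\|E\psi_h\|^2$. If $w$ is 0 or 1, (11) follows from H2, so suppose $0<w<1$. Fix $k=2^n$ and $N=k^2$. Let $I_j$ be the interval $[(j-1)/N,\,j/N]$, and with $|\cdot|$ denoting length put
$$a_j=\frac{|I_j\cap[0,w]|}{w},\qquad b_j=\frac{|I_j\cap[w,1]|}{1-w}.$$
Then $\sum_ja_j=\sum_jb_j=1$, and $a_jw+b_j(1-w)=1/N$.

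Take two further blank regions $B'$ and $B$, each of $2n$ qubits. On vectors $v$ of the region $Y$, the map
$$v\otimes|\text{blank}\rangle_{B'B}\ \mapsto\ \sum_j\left(\sqrt{a_j}\,Q+\sqrt{b_j}\,(I-Q)\right)v\otimes|j\rangle_{B'}|j\rangle_B$$
is an isometry. It therefore extends to a gate $K$ that does not touch $X$. Since $Q\psi_h=E\psi_h$, the state after $hK$ has the form (3), with
$$\zeta_j=\left(\sqrt{a_j}\,E\psi_h+\sqrt{b_j}\,(I-E)\psi_h\right)\otimes|j\rangle_{B'}.$$
These vectors are orthogonal, and each has squared norm $1/N$.

Let $m=\lceil wN\rceil$. For $j>m$ we have $a_j=0$, so the event that $E$ holds and $B$ has a label above $m$ has zero amplitude. Using H3, then H2, then (4),
$$\mu_h[E]\ \le\ \mu_{hK}[E]+\varepsilon\ \le\ \mu^B_{hK}[j\le m]+\kappa\ \le\ \frac mN+\Delta_k+\kappa. \tag{12}$$

Now $m/N\le w+k^{-2}$, and the complement of $E$ is also recorded. So for every $k=2^n$,
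$$|\mu_h[E]-w|\le\kappa+\frac1{k^2}+\frac{1+2k(4k+1)\kappa}{k-1}. \tag{13}$$

If $\kappa=0$, let $k\to\infty$, and the Born rule follows exactly. If $\sqrt\kappa\ge1/10$, (11) is trivial. Otherwise choose $k$ so that $z=k\sqrt\kappa$ lies in $[\frac14,\frac12)$. Then $k\ge4$ and $1/z+8z\le6$. The right side of (13), divided by $\sqrt\kappa$, is
$$\frac zk+\frac1{kz}+\frac k{k-1}\left(\frac1z+8z+\frac{2z}k\right)\le\frac18+1+\frac43\cdot\frac{25}4<10.$$
This proves (11).

No continuity was needed, because (13) is a sequence of bounds on one fixed number. Each bound uses only $6n$ ancillary qubits. If every event in $X$ is recorded, (11) bounds the total variation distance from the Born distribution, however many outcomes there are.

The absence of collapse was used in the gate $G$, which coherently erases all the original records. Like the exchanges of branches in Short's and Saunders' proofs, this operation need only be possible in principle.

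## 5. Imperfect records

Records may be partial, or absent. Let $X$ be any region, with $d\ge2$ configurations $x$, and write
$$\psi_h=\sum_x\sqrt{w_x}\,|x\rangle\otimes\varphi_x.$$
The $\varphi_x$ are the normalised relative states of the other registers (taken to be blank when $w_x=0$). They need not be orthogonal. Let $p_x=\mu_h[x]$.

*For every projector $P$ on a region disjoint from $X$,*
$$\Big|\sum_x(p_x-w_x)\|P\varphi_x\|^2\Big|\le22\sqrt{d\kappa}. \tag{14}$$

*In particular, under the exact postulates, $p_x=0$ whenever $w_x=0$, and*
$$\sum_xp_x|\varphi_x\rangle\langle\varphi_x|=\sum_xw_x|\varphi_x\rangle\langle\varphi_x|. \tag{15}$$

*Conversely, if $X$ is a single register, every distribution with these two properties arises from an assignment satisfying the exact postulates, and P2 as well.*

To prove (14), assume $\kappa\le1$, since otherwise it is trivial. Consider any $x$ with $p_x>2\kappa$. By H2, $w_x>0$. For every sequence $g$ of gates outside $X$, H3 gives $\mu_{hg}[x]\ge p_x/2$. The conditional measures $\mu_{hg}[\,\cdot\,|\,x]$ therefore define an assignment for the registers outside $X$, with initial state $\varphi_x$.

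This assignment satisfies H2 with tolerance $2\eta/p_x$. It also satisfies H3 with tolerance $2\varepsilon/p_x$. For let $q,q'$ be the two marginals on $R\cup X$ that H3 compares, named so that $q[x]\ge q'[x]$. For any event $F$ in $R$,
$$q[F|x]-q'[F|x]\le\frac{q[F\wedge x]-q'[F\wedge x]}{q[x]}\le\frac{2\varepsilon}{p_x},$$
and taking complements gives the opposite inequality.

Now let $g$ be the measurement (10) of $P$, and let $F$ be the event that the pointer reads 1. Put $y_x=\mu_{hg}[F|x]$, or $y_x=0$ if this is undefined. Applying (11) to the conditional assignment gives
$$p_x\left|\,y_x-\|P\varphi_x\|^2\right|\le10\sqrt{2\kappa p_x}.$$
This inequality also holds, trivially, when $p_x\le2\kappa$. Summing over $x$ and using Cauchy–Schwarz, $\sum_xp_xy_x$ is within $10\sqrt{2d\kappa}$ of $\sum_xp_x\|P\varphi_x\|^2$.

By H3, $\sum_xp_xy_x$ is within $\varepsilon$ of $\sum_x\mu_{hg}[x]\,y_x=\mu_{hg}[F]$. By (11), this in turn is within $10\sqrt\kappa$ of $\sum_xw_x\|P\varphi_x\|^2$. The three errors total at most $(11+10\sqrt{2d})\sqrt\kappa\le22\sqrt{d\kappa}$. That is (14), and (15) follows because $P$ is arbitrary.

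For the converse, let $\rho$ be the reduced state of $X$ after $h$. The squared Hilbert–Schmidt distance between the two sides of (15) is
$$\sum_{x,x'}(p_x-w_x)(p_{x'}-w_{x'})\frac{|\rho_{xx'}|^2}{w_xw_{x'}},$$
summed over configurations of non-zero weight. So if (15) holds for $\psi_h$, it holds for every state in which $X$ has reduced state $\rho$.

Define an assignment as follows. After any history in which $X$ has reduced state $\rho$, multiply the Born weight of each configuration by $p_x/w_x$, where $x$ is its value on $X$. After all other histories use the Born rule. H1, exact H2, and P2 are immediate. If $R$ does not contain $X$, the marginal on $R$ is always the Born marginal, by (15). If $R$ contains $X$, the marginal is a function of the reduced state of $R$. In either case H3 holds exactly, which completes the proof.

It follows that *the exact postulates force the Born distribution for a register if and only if the projectors onto its relative states of non-zero weight are linearly independent*. If they are independent, (15) gives $p=w$. If they are dependent, there is a real linear relation among them. Its coefficients sum to zero, as the trace shows, and adding a small multiple of them to $w$ gives another solution.

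For a qubit with $0<w_0<1$, the condition is just that it be entangled with something, however weakly. Choosing the best $P$ in (14) gives
$$|p_0-w_0|\,\sqrt{1-|\langle\varphi_0|\varphi_1\rangle|^2}\le32\sqrt\kappa.$$

## 6. Sharpness of the bounds

I do not claim that the constant 10 is best. But *the square root in (11) cannot be improved, in either $\varepsilon$ or $\eta$.*

Fix $0<\theta<\pi/2$, put $\alpha=\pi/4-\theta/2$, and let
$$\psi_0=\cos\alpha\,|00\rangle+\sin\alpha\,|11\rangle,\qquad \chi_0=\cos(\alpha+\theta)|00\rangle+\sin(\alpha+\theta)|11\rangle.$$

Let $\nu_h$ be the Born measure for $\chi_h$, the result of applying $h$ to $\chi_0$, while the true state remains $\psi_h$. This assignment satisfies H3 exactly. Since $\langle\chi_h|\psi_h\rangle=\cos\theta$, it satisfies H2 with $\eta=\sin^2\theta$. Initially, the recorded event that the first qubit reads 1 has probability exceeding its Born value by
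$$\sin^2(\alpha+\theta)-\sin^2\alpha=\sin\theta=\sqrt\eta.$$

Next let $\mu_h$ be $\nu_h$ conditioned on the configurations with non-zero amplitude in $\psi_h$. Now H2 holds exactly, and $\mu_h\le\nu_h/\cos^2\theta$. Two marginals $q,q'$ compared in H3 are bounded in this way by the same marginal of $\nu$. Hence, for every $F$,
$$q[F]-q'[F]=q[F]+q'[I-F]-1\le\frac1{\cos^2\theta}-1=\tan^2\theta.$$
So H3 holds with $\varepsilon=\tan^2\theta$. The initial discrepancy is still $\sin\theta$, which equals $\sqrt{\varepsilon/(1+\varepsilon)}$.

We can also see what state dependence contributes. *If $\mu_h$ depends only on $\psi_h$, the bound in (11) may be replaced by $4\kappa$, and this linear order is best possible.*

The argument is Barnum's, with the errors retained. In the state (6), let $q_A$ and $q_B$ be the two marginals, so that $D(q_A,q_B)\le\eta$. A permutation $\pi$ of the labels of $A$ produces the same state as $\pi^{-1}$ applied to $B$, and so the same marginals $q'_A,q'_B$. The first route gives $D(q'_B,q_B)\le\varepsilon$, and the second gives $D(q'_A,q_A)\le\varepsilon$. H2 gives $D(q'_A,\pi q'_B)\le\eta$. Thus $D(q_B,\pi q_B)\le2\kappa$, and averaging over $\pi$ gives $D(q_B,u)\le2\kappa$. Allowing a further $\varepsilon$ for the gate $G$, we may replace $\Delta_k$ by $3\kappa$ in (12), and let $k\to\infty$.

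For the lower bound, mix the Born rule, with weight $1-\varepsilon$, with the uniform distribution on configurations of non-zero amplitude. This satisfies P2, exact H2, and H3 with tolerance $\varepsilon$. In the state $\sqrt{1-w}\,|00\rangle+\sqrt w\,|11\rangle$, with $0<w<1$, its discrepancy is $\varepsilon|\frac12-w|$.

Finally, *no finite set of histories suffices to fix a Born probability $w$ with $0<w<1$.* Given $E$ and $h$, choose $\chi_0$ so that $\chi_h=\psi_h+\tau(E-w)\psi_h$, with $\tau$ real. For all histories $g$ put
$$\mu_g[F]=\mathrm{Re}\,\langle\chi_g|F\psi_g\rangle.$$

These are real parts of weak values (Aharonov et al 1988). They are additive and normalised, and satisfy (1) and (2) exactly. On any finite set of histories they are non-negative for small $\tau$, since only finitely many non-zero amplitudes occur. Yet $\mu_h[E]=w+\tau w(1-w)$. (Compare Ramanathan et al (2016) on finite Bell experiments.) So any proof must use infinitely many histories, and must use the positivity of probabilities, as ours did at $h_5$.

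## 7. Locality and hidden variables

Suppose there is a hidden variable $\lambda$, whose distribution is independent of the gates subsequently chosen. Let each $\lambda$ determine an assignment $\mu^\lambda$ satisfying H1, measurable in $\lambda$. Suppose that in each instance of (1) and (2), the left side has mean over $\lambda$ at most $\eta$ or $\varepsilon$, respectively. For (1) this is a condition on the averaged statistics alone. For (2) it is approximate parameter independence at the level of $\lambda$.

*Then every recorded event satisfies*
$$\mathbb E_\lambda\left|\,\mu_h^\lambda[E]-\|E\psi_h\|^2\,\right|\le20\sqrt\kappa. \tag{16}$$

For fixed $k$, Sections 3 and 4 bound $\mu^\lambda_h[E]-w$ by $k^{-2}+(k-1)^{-1}$ plus a non-negative combination of finitely many left sides of (1) and (2). Neither the histories nor the coefficients depend on the assignment, since the only set $T$ needed is $\{1,\ldots,m\}$. Averaging over $\lambda$ bounds the mean positive part of $\mu_h^\lambda[E]-w$ by the right side of (13), and hence by $10\sqrt\kappa$. The complement of $E$ gives the same bound for the negative part, which proves (16).

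When $\kappa=0$, almost every $\lambda$ gives $E$ its Born probability. This is the Colbeck–Renner conclusion for recorded events, with the Born rule removed from the premises. Their chained Bell inequalities require that certain rare events have their small quantum probabilities. Here only impossible events are used, at the price of applying parameter independence across more than one division of the system. Hermens (2020) questions the extension of their result to unentangled systems, and Section 5 shows that under H1–H3 that extension does fail.

This bears on Saunders' account of Bell experiments. He shows that physical probability in no-collapse theory can satisfy parameter independence while violating outcome independence, and with it the Bell inequalities. One might have thought that other local theories of chance, sensitive to history or to hidden variables, could accompany the same unitary dynamics and violate the inequalities by some other amount. Equations (11) and (16) exclude this. Joint outcomes are recorded events, so any such theory that respects the zeros of the wave-function violates the Bell inequalities by exactly the quantum amount.
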